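\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hausdim}{\dim_{\mathbf{H}}}
\newcommand{\fordim}{\dim_{\mathbf{F}}}
\DeclareMathOperator{\diam}{diam}

\title{Large Sets Avoiding Nearly Linear Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pattern on $n$ points of $\RR^d$ defined by $m\le d$ independent smooth equations can be avoided by a set of Hausdorff dimension $m/(n-1)$. We show that for a single pattern, the factor $n-1$ can almost always be removed. For almost every translation invariant linear map $L$, every pattern tangent to $L$ at a point of the diagonal is avoided by a Salem set of dimension $m$. No other regularity is assumed, and under this hypothesis $m$ is optimal. For every $L$ we give an exact formula for the optimal dimension in terms of finite sets.

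As applications, we show that every nonconstant Lipschitz curve has a subset of dimension $1$ with no isosceles triangle, and that for all but countably many triangle shapes, every Riemannian surface has a subset of dimension $2$ with no triangle of that shape.
\end{abstract}

How large can a set be if it does not contain a given configuration? The known answers depend strongly on whether the configuration is linear. Keleti \cite{Keleti}, Maga \cite{Maga} and M\'ath\'e \cite{Mathe} avoid linear configurations with sets of full dimension, however many points are involved. Their constructions use exact linearity. For curved configurations, the general bounds tend to zero as the degree or the number of points grows.

We follow the terminology of Denson, Pramanik and Zahl \cite{DPZ}. A \emph{pattern} is a set $Z\subset(\RR^d)^n$, where $n\ge2$, and $X\subset\RR^d$ \emph{avoids} $Z$ if no $n$-tuple of distinct points of $X$ belongs to $Z$. Fraser and Pramanik \cite{FP} avoid countably many smooth patterns of codimension $m\le d(n-1)$ with a set of dimension $m/(n-1)$. In \cite{DPZ} the same exponent is obtained for rough patterns, with codimension measured by lower Minkowski dimension. Denson \cite{Denson} constructs Salem sets with comparable exponents.

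In geometric applications one usually has a single pattern $Z=\{f=0\}$, where $f\colon(\RR^d)^n\to\RR^m$ is $C^1$. If $f(p,\dots,p)\ne0$ for some $p$, then a small ball avoids $Z$. So suppose that $f$ vanishes on the diagonal. Its derivative at a diagonal point then has the form
\[ L(x_1,\dots,x_n)=A_1x_1+\dots+A_nx_n,\qquad A_1+\dots+A_n=0, \]
where the $A_i$ are real $m\times d$ matrices. We call such maps \emph{invariant}. They form a finite dimensional vector space. Given a finite nonempty family $\LL$ of invariant maps, write
\[ |\LL(x)|=\min_{L\in\LL}|L(x)|\quad\text{and}\quad\diam x=\max_{i,j}|x_i-x_j|. \]
We say that a pattern $Z$ is \emph{tangent to $\LL$ at $p\in\RR^d$} if
\[ |\LL(x)|=o(\diam x)\quad\text{as $x\to(p,\dots,p)$ within $Z$}. \]
By the mean value theorem, applied between $x$ and $(x_1,\dots,x_1)$, the zero set of $f$ is tangent at $p$ to $Df(p,\dots,p)$. A tangent pattern can also be very rough, and it can have nonempty interior.

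\begin{theorem}\label{generic}
For almost every invariant map $L\colon(\RR^d)^n\to\RR^m$, every pattern tangent to $L$ at some point is avoided by a compact Salem set of dimension $\min(m,d)$. This holds whenever the entries of $A_1,\dots,A_{n-1}$ are algebraically independent over $\QQ$. There is no $L$ for which $\min(m,d)$ can be replaced by a larger number.
\end{theorem}

We deduce this from a result that covers every $L$. A finite set $F\subset\RR^d$ is \emph{free} if $|\LL(x)|>0$ for every $x\in F^n$ whose entries are not all equal. Let $S(F)\subset\RR$ be the set of all coordinates of all vectors $L(x)$, where $L\in\LL$ and $x\in F^n$. Define
\[ \theta(\LL)=\sup\left\{\frac{\log\#F}{\log\#S(F)}:F\text{ is free and }\#F\ge2\right\}, \]
with $\theta(\LL)=0$ if there is no such $F$.

\begin{theorem}\label{exact}
Let $\LL$ be a finite nonempty family of invariant maps.
\begin{enumerate}[(a)]
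\item If $Z$ is tangent to $\LL$ at $p$, then every neighborhood of $p$ contains a compact Salem set $X$ of dimension $\theta(\LL)$ such that $X^n\cap Z$ lies in the diagonal.
\item If in addition $p$ is a Lebesgue density point of a closed set $E$, then we can require $X\subset E$ instead of the Salem property, and still have $\hausdim X=\theta(\LL)$.
\item There is a pattern, tangent to $\LL$ at every point, which is not avoided by any set of Hausdorff dimension greater than $\theta(\LL)$.
\end{enumerate}
\end{theorem}

\noindent\emph{Remarks:}
\begin{enumerate}[1.]
\item The closest general result is \cite[Theorem 1.3]{FP}. It treats quadratic perturbations of suitable $L$ when $d=m=1$, and gives a positive dimension depending on $L$. More is known for equations like $x_1+x_2=2x_3$, in which one variable is a weighted average of the others, because the constructions of Salem and Spencer \cite{SS} and Behrend \cite{Behrend} apply. Fraser, Shmerkin and Yavicoli \cite{FSY}, following \cite{FSaY}, relate avoidance of approximate progressions to the discrete problem in both directions. Their work is a model for Theorem \ref{exact}. Choudhary, Liang and Shen \cite{CLS} avoid certain quadratic perturbations of progressions in full Hausdorff dimension. Shmerkin \cite{Shmerkin} and Liang and Pramanik \cite{LP} avoid exact averaging equations with Salem sets of dimension one. Theorem \ref{generic} needs no sign condition, and its matrices need not commute.

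\item The proof rests on the observation that $\theta(\LL)$ involves only exact equalities, although the avoidance problem is metric. This lets us treat the coefficients of $L$ as indeterminates and specialize them to those of an averaging equation. The remaining ingredients are adapted from known constructions: words with prescribed letter counts \cite{SS}, sets with few sums of dilates \cite{KL}, and randomly translated Cantor sets \cite{Bluhm}.

\item We do not improve the bound of \cite{DPZ} for arbitrary countable unions of patterns. We also do not evaluate $\theta(L)$ for every $L$. For integer equations, that is an open problem of Ruzsa \cite{Ruzsa}, as we explain after Lemma \ref{digits}.
\end{enumerate}

\section{Notation and Terminology}

\begin{enumerate}
\item For a vector $x$, $|x|$ is the maximum norm and $\|x\|$ is the Euclidean norm. For a set $U$, $|U|$ is its Lebesgue measure. A tuple is \emph{constant} if all its entries are equal.

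\item We fix $\LL$ and write $\theta=\theta(\LL)$. We also fix $M\ge1$ such that $|L(x)|\le M\max_i|x_i|$ for all $L\in\LL$. Invariance gives $|L(x)|\le M\diam x$.

\item A set $Y\subset\RR^d$ is \emph{$c$-robust} if $|\LL(x)|\ge c\diam x$ for all $x\in Y^n$. Freeness and $c$-robustness pass to subsets, translates and dilates.

\item The \emph{Fourier dimension} $\fordim X$ is the supremum of the $s\in[0,d]$ for which $X$ carries a probability measure $\mu$ with $|\widehat\mu(\xi)|\lesssim|\xi|^{-s/2}$. Such a measure has finite $t$-energy for $0<t<s$, so every Borel set of positive $\mu$-measure has Hausdorff dimension at least $s$ \cite[Chapters 2 and 3]{Mattila}. In particular $\fordim X\le\hausdim X$. The set $X$ is \emph{Salem} if equality holds.
\end{enumerate}

\section{Avoidance at a Single Scale}

In this section we show that $\theta$ is the correct exponent at a single small scale. A free set may contain tuples extremely close to a zero of $L$, so it cannot be used directly as the digit set of a large Cantor set. We correct this by taking a high Cartesian power and projecting it at random.

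For $t\in\RR^K$ and a word $u=(u_1,\dots,u_K)$ whose letters are numbers or vectors, put $\Phi_t(u)=\sum_kt_ku_k$. If $u^1,\dots,u^n$ are words with letters in $\RR^d$, then
\begin{equation}\label{linear}
L\big(\Phi_t(u^1),\dots,\Phi_t(u^n)\big)=\sum_{k=1}^Kt_kL(u^1_k,\dots,u^n_k).
\end{equation}

\begin{lemma}\label{embed}
Let $G\subset\RR^d$ be finite, and let $S\subset\RR$ be a finite set containing $S(G)$ and a nonzero number. There is $c>0$ such that for every $K\ge1$, some $t\in[0,1]^K$ has the following properties.
\begin{enumerate}
\item \emph{Separation}: $|\Phi_t(w)|\ge c(\#S)^{-K}$ for every nonzero $w\in S^K$.
\item \emph{Avoidance}: If $u^1,\dots,u^n\in G^K$, $L\in\LL$, and $L(u^1_k,\dots,u^n_k)\ne0$ for some $k$, then
\[ \big|L\big(\Phi_t(u^1),\dots,\Phi_t(u^n)\big)\big|\ge c(\#S)^{-K}. \]
\item \emph{Few Values}: $\#S(\Phi_t(G^K))\le(\#S)^K$.
\end{enumerate}
\end{lemma}

\begin{proof}
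Let $4c$ be the least absolute value of a nonzero element of $S$, and choose $t$ uniformly from $[0,1]^K$. Suppose that $w\in S^K$ and $w_k\ne0$. Conditioning on all coordinates of $t$ except $t_k$, we see that $|\Phi_t(w)|<c(\#S)^{-K}$ with probability at most $\frac12(\#S)^{-K}$. A union bound gives a $t$ with Property 1. Every coordinate of \eqref{linear} equals $\Phi_t(w)$ for some $w\in S^K$, which proves Property 3. Under the hypothesis of Property 2, one of these words $w$ is nonzero, and Property 1 applies.
\end{proof}

\begin{lemma}\label{digits}
Let $0<s<\theta$. For arbitrarily small $\delta>0$ there is a set $D\subset[-1/4,1/4]^d$ with $\#D=\lceil\delta^{-s}\rceil$ such that $|\LL(x)|\ge\delta$ for every nonconstant $x\in D^n$.
\end{lemma}

\begin{proof}
Choose a free set $F$ with $\#F\ge2$ and $\#F>N^s$, where $N=\#S(F)$. Let $R=\max_{y\in F}|y|$. Apply Lemma \ref{embed} with $G=F$ and $S=S(F)$, and put
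\[ D'=\frac{\Phi_t(F^K)}{4KR},\qquad\delta=\frac{cN^{-K}}{4KR}. \]
Since $F$ is free, Property 2 applies to every $L\in\LL$ and every nonconstant tuple of words. Applying it to tuples $(u,u',\dots,u')$ shows that $\Phi_t$ is injective on $F^K$. Thus $D'$ has the required avoidance property, and $\#D'=(\#F)^K\ge\delta^{-s}$ for large $K$. Let $D$ be a subset of the stated size.
\end{proof}

\noindent\emph{Remarks:}
\begin{enumerate}[1.]
\item The set $D$ is $\delta/M$-separated, so $s\le d$. Also, since $L(y,y',\dots,y')=A_1(y-y')$, the map $y\mapsto L(y,y_0,\dots,y_0)$ embeds any free set $F\ni y_0$ in $S(F)^m$. Therefore
\begin{equation}\label{trivial}
\theta\le\min(m,d).
\end{equation}
\item Suppose that $d=m=1$ and $L$ has integer coefficients. Let $r(N)$ be the size of the largest free subset of $\{1,\dots,N\}$. Then $\theta(L)=\limsup\log r(N)/\log N$. One inequality holds because such subsets have $\#S(F)=O(N)$. The other follows by rounding the points of $D$ to the nearest multiple of $\delta/M$. Ruzsa \cite{Ruzsa} asked whether this exponent is $1$ whenever no nonempty proper subsum of the coefficients vanishes. See \cite{HS} for recent work.
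\end{enumerate}

For the converse we need sets on which $\LL$ takes few values. They are generalized arithmetic progressions, as in the work of Konyagin and \L aba \cite{KL}.

\begin{lemma}\label{box}
For every $\epsilon>0$ there is a finite set $Q\subset\RR$ with $\#Q\ge2$ such that $S=S(Q^d)\cup(Q-Q)$ satisfies $\#S\le(\#Q)^{1+\epsilon}$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_q$ be the matrix entries of the maps in $\LL$. Let $V_j\subset\RR$ be the additive group generated by the monomials of degree at most $j$ in these numbers. It is free abelian, of rank $b_j$ with $1\le b_j\le(j+1)^q$. Since $b_j$ grows polynomially, there is a $j$ with $b_{j+1}<(1+\epsilon)b_j$.

Fix bases of $V_j$ and $V_{j+1}$, and let $Q$ consist of the elements of $V_j$ with all coordinates in $\{1,\dots,H\}$. Then $\#Q=H^{b_j}$. The elements of $S$ lie in $V_{j+1}$ and have coordinates $O(H)$, so $\#S=O(H^{b_{j+1}})$. Take $H$ large.
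\end{proof}

\begin{lemma}\label{converse}
Fix $0<\epsilon<1$, and let $\gamma>0$ be sufficiently small. Suppose that $U\subset[-1,1]^d$ is measurable, and that every $x\in U^n$ with $|\LL(x)|=0$ has $\diam x\le\gamma$. Then $|U|\le4^d\gamma^{d(1-\epsilon)-\theta}$.
\end{lemma}

\begin{proof}
Take $Q$ and $S$ from Lemma \ref{box}, and let $R=\max_{y\in Q}|y|$. Apply Lemma \ref{embed} with $G=Q^d$, where $K$ is the largest integer such that
\begin{equation}\label{chooseK}
\frac{c(\#Q)^{-(1+\epsilon)K}}{KR}>\gamma.
\end{equation}
Put $P=\Phi_t(Q^K)/(KR)\subset[-1,1]$. Since $Q-Q\subset S$, Property 1 shows that $P$ consists of $(\#Q)^K$ points at mutual distances greater than $\gamma$. As $\gamma\to0$, the ratio of $\log(1/\gamma)$ to $K\log\#Q$ tends to $1+\epsilon$. Together with Property 3 and \eqref{chooseK}, this gives
\[ \#P\ge\gamma^{-(1-\epsilon)}\quad\text{and}\quad\#S(P^d)\le\gamma^{-1} \]
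for small $\gamma$.

Averaging over $h\in[-2,2]^d$, we find an $h$ for which $F=P^d\cap(U-h)$ has at least $4^{-d}(\#P)^d|U|$ elements. Every nonconstant tuple from $F$ has diameter greater than $\gamma$, so $F$ is free. By the definition of $\theta$, we have $\#F\le(\#S(P^d))^\theta\le\gamma^{-\theta}$. Comparing the two bounds on $\#F$ proves the lemma.
\end{proof}

\section{Computing the Exponent}

Call a list of tuples $x^{(1)},\dots,x^{(N)}\in(\RR^d)^n$ \emph{balanced} if the $n$ sequences
\[ (x_i^{(1)},\dots,x_i^{(N)}),\qquad i=1,\dots,n, \]
are rearrangements of one another. An invariant map $L$ is \emph{acyclic} if every balanced list of zeros of $L$ consists of constant tuples. This property is unaffected by permuting the variables or changing the sign of $L$. It is exactly what the argument of Salem and Spencer requires.

\begin{lemma}\label{words}
If every $L\in\LL$ is acyclic, then $\theta\ge d$.
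\end{lemma}

\begin{proof}
Take $Q$ and $S$ from Lemma \ref{box}, put $G=Q^d$, and let $K$ be a multiple of $\#G$. Let $T\subset G^K$ be the set of words in which all letters of $G$ occur equally often. If we sort words by their letter counts, then $T$ is the largest of at most $(K+1)^{\#G}$ classes. Hence
\[ \#T\ge(\#G)^K(K+1)^{-\#G}. \]
Suppose that $u^1,\dots,u^n\in T$ are not all equal. The tuples $(u^1_k,\dots,u^n_k)$, for $1\le k\le K$, form a balanced list, and one of them is nonconstant. So no $L\in\LL$ vanishes on all of them. With $t$ from Lemma \ref{embed}, Property 2 now shows that $\Phi_t$ is injective on $T$ and that $F=\Phi_t(T)$ is free. Property 3 gives $\#S(F)\le(\#Q)^{(1+\epsilon)K}$. Letting $K\to\infty$, we obtain $\theta\ge d/(1+\epsilon)$.
\end{proof}

The next lemma transfers acyclicity from averaging equations to other equations. We allow complex matrices, acting on $\CC^d=\RR^{2d}$, for use in Section \ref{applications}.

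\begin{lemma}\label{specialize}
Let $A_1,\dots,A_n$ be real or complex $d\times d$ matrices with sum zero, and let $\mathcal R$ be the ring generated over $\ZZ$ by their entries. Suppose there is a ring homomorphism $\sigma\colon\mathcal R\to\CC$ such that $\sigma(A_1),\dots,\sigma(A_{n-1})$ are positive definite Hermitian matrices. Then $L(x)=\sum A_ix_i$ is acyclic.
\end{lemma}

\begin{proof}
Take a balanced list of $N$ zeros of $L$, and put $y_k=x_n^{(k)}$. There are permutations $\pi_1,\dots,\pi_{n-1}$ of $\{1,\dots,N\}$ with $x_i^{(k)}=y_{\pi_i(k)}$. Thus $y$ lies in the kernel of the linear map $B$ on $(\CC^d)^N$ given by
\[ (Bz)_k=\sum_{i<n}A_i(z_k-z_{\pi_i(k)}). \]
Let $W$ be the space of all $z$ with $z_{\pi_i(k)}=z_k$ for every $i$ and $k$. We must show that $y\in W$. Since $W\subset\ker B$, it suffices to prove that $B$ has rank at least $dN-\dim W$.

Apply $\sigma$ to the entries of $B$. Because each $\pi_i$ is a permutation and each $\sigma(A_i)$ is Hermitian,
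\[ \operatorname{Re}\langle\sigma(B)z,z\rangle=\frac12\sum_{i<n}\sum_{k=1}^N\big\langle\sigma(A_i)(z_k-z_{\pi_i(k)}),\,z_k-z_{\pi_i(k)}\big\rangle. \]
Positivity gives $\ker\sigma(B)=W$. Hence $\sigma(B)$ has a nonzero minor of order $dN-\dim W$. This minor is the image under $\sigma$ of the corresponding minor of $B$, which is therefore nonzero too.
\end{proof}

\begin{corollary}\label{value}
If the entries of $A_1,\dots,A_{n-1}$ are algebraically independent over $\QQ$, then $\theta(L)=\min(m,d)$.
\end{corollary}

\begin{proof}
Put $k=\min(m,d)$, and let $A_i'$ be the upper left $k\times k$ block of $A_i$. The entries of these blocks generate a polynomial ring, freely generated by the entries of $A_1',\dots,A_{n-1}'$. So some homomorphism sends each of these $n-1$ blocks to the identity matrix. By Lemma \ref{specialize}, the map $\sum A_i'x_i$ is acyclic. The restriction of $L$ to $(\RR^k\times\{0\})^n$ has no additional zeros, so it is acyclic as well. Lemma \ref{words}, applied to this restriction, gives $\theta(L)\ge k$. The reverse inequality is \eqref{trivial}.
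\end{proof}

Algebraic independence fails only on a countable union of null sets. Thus Theorem \ref{generic} follows from Theorem \ref{exact}, Corollary \ref{value} and \eqref{trivial}. The next two sections prove Theorem \ref{exact}.

\section{Construction of the Avoiding Set}

If $\theta=0$, then $X=\{p\}$ satisfies parts (a) and (b). In this section we assume $\theta>0$.

\subsection{Robust Cantor sets}

Take $D$ and $\delta$ from Lemma \ref{digits}, with $\delta<1$, and put $\rho=\delta/(4M)$. Fix a smooth probability density $\varphi$ supported in $[-1/4,1/4]^d$. To the finite words $w$ with letters in $D$, including the empty word, attach independent random vectors $\tau_w$ with density $\varphi$. For $u\in D^{\NN}$, let $u|j$ be its prefix of length $j$, and define
\begin{equation}\label{cantor}
\Pi(u)=\sum_{j\ge0}\rho^j(u_{j+1}+\tau_{u|j}),\qquad Y=\Pi(D^{\NN}).
\end{equation}
Then $Y$ is a compact subset of $[-1,1]^d$.

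\begin{lemma}\label{robust}
For every choice of the vectors $\tau_w$, the set $Y$ is $(\delta/2)$-robust.
\end{lemma}

\begin{proof}
Let $x_i=\Pi(u^i)$, where $u^1,\dots,u^n$ are not all equal, and let $j$ be the length of their longest common prefix. Then
\[ x_i=b+\rho^j(u^i_{j+1}+\rho e_i),\qquad|e_i|\le1, \]
where $b$ does not depend on $i$. The tuple $(u^1_{j+1},\dots,u^n_{j+1})$ is nonconstant. Therefore $|\LL(x)|\ge\rho^j(\delta-M\rho)\ge\rho^j\delta/2$, while $\diam x\le\rho^j(1/2+2\rho)\le\rho^j$.
\end{proof}

\subsection{Assembling the pieces}

To reach dimension $\theta$ we use a sequence of robust sets. Their robustness constants may tend to zero, so we place them closer and closer to $p$.

Since $\theta>0$, there is a free set $\{0,v\}$ with $|v|=1$. Let $c_0\in(0,M]$ be the minimum of $|\LL(x)|$ over nonconstant $x\in\{0,v\}^n$, and put $\kappa=c_0/(2M)$. Suppose we are given constants $c_k>0$ for $k\ge1$. By tangency, we can successively choose lengths $r_k>0$, each as small as we wish, so that $r_{k+1}\le\kappa r_k/2$ and
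\begin{equation}\label{tangent}
|\LL(x)|<\min(c_k,c_0/8)\diam x
\end{equation}
for every nonconstant $x\in Z$ with $\max_i|x_i-p|\le2r_k$.

\begin{lemma}\label{glue}
Let $Y_k\subset[-1,1]^d$ be compact and $c_k$-robust for each $k\ge1$. Put
\[ X_k=p+r_k(v+\kappa Y_k),\qquad X=\{p\}\cup\bigcup_{k\ge1}X_k. \]
Then $X$ is compact, and no nonconstant tuple in $X^n$ belongs to $Z$.
\end{lemma}

\begin{proof}
Each $X_k$ lies within $2r_k$ of $p$, so $X$ is compact. Let $x\in X^n$ be nonconstant, and let $k$ be the least index for which $X_k$ contains an entry of $x$. All entries lie within $2r_k$ of $p$, so it suffices to show that \eqref{tangent} fails.

If every entry lies in $X_k$, this follows from robustness. Otherwise, set $e_i=v$ when $x_i\in X_k$, and $e_i=0$ for the other indices. The tuple $e$ is nonconstant, and $|(x_i-p)/r_k-e_i|\le\kappa$ for every $i$. Hence
\[ |\LL(x)|\ge r_k(c_0-M\kappa)=c_0r_k/2\ge(c_0/8)\diam x.\qedhere \]
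\end{proof}

\section{Dimension Estimates}

We first estimate the size of the random sets in \eqref{cantor}. The use of random translations to obtain Fourier decay follows Bluhm \cite{Bluhm}.

\begin{lemma}\label{salem}
Let $\beta=\log\#D/\log(1/\rho)$, and let $\mu$ be the image under $\Pi$ of the uniform product measure on $D^{\NN}$. Then $\hausdim Y\le\beta$. Almost surely, $|\widehat\mu(\xi)|\lesssim_t|\xi|^{-t/2}$ for every $0<t<\beta$.
\end{lemma}

\begin{proof}
The set $Y$ is covered by $(\#D)^j$ cubes of sidelength $2\rho^j$, which gives the first claim.

Fix $0<\epsilon<1$. Given $|\xi|\ge1$, let $j\ge0$ be the largest integer with $\rho^j\ge|\xi|^{\epsilon-1}$, and put $N=(\#D)^j$. Then $N^{-1}=\rho^{j\beta}\lesssim|\xi|^{-(1-\epsilon)\beta}$. Sorting infinite words by their prefixes of length $j$, we can write
\[ \widehat\mu(\xi)=\frac1N\sum_{w\in D^j}b_w\,e^{-2\pi i\rho^j\xi\cdot\tau_w}, \]
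where $|b_w|\le1$, and the $b_w$ depend only on vectors $\tau_{w'}$ with $w'\notin D^j$. Condition on all those vectors. The summands are then independent. The conditional mean of $\widehat\mu(\xi)$ has modulus at most $|\widehat\varphi(\rho^j\xi)|\le C_\epsilon|\xi|^{-\beta}$, because $\varphi$ is smooth and $\rho^j|\xi|\ge|\xi|^\epsilon$. By Hoeffding's inequality for the real and imaginary parts, the estimate
\begin{equation}\label{decay}
|\widehat\mu(\xi)|\le C_\epsilon|\xi|^{-\beta}+N^{-1/2}|\xi|^\epsilon
\end{equation}
fails with probability at most $4\exp(-|\xi|^{2\epsilon}/4)$.

In each shell $2^l\le|\xi|<2^{l+1}$, choose a $2^{-l\beta}$-net with $O(2^{ld(1+\beta)})$ points. By the Borel--Cantelli lemma, almost surely \eqref{decay} holds at all but finitely many net points. The function $\widehat\mu$ is Lipschitz, since $\mu$ is supported in $[-1,1]^d$. Hence $|\widehat\mu(\xi)|\lesssim|\xi|^{\epsilon-(1-\epsilon)\beta/2}$ for all $|\xi|\ge1$. Let $\epsilon\to0$ along a sequence.
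\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}(a) and (b)]
As $\delta\to0$ in Lemma \ref{digits}, the exponent $\beta$ tends to $s$. Lemmas \ref{robust} and \ref{salem} therefore provide $c_k$-robust Salem sets $Y_k\subset[-1,1]^d$, with measures $\mu_k$, whose dimensions $\beta_k$ are less than $\theta$ and tend to $\theta$. The set $X$ from Lemma \ref{glue} lies within $2r_1$ of $p$, and
\[ \theta=\sup_k\fordim X_k\le\fordim X\le\hausdim X=\sup_k\hausdim X_k=\theta. \]
This proves (a).

Now suppose that $p$ is a density point of the closed set $E$, so in particular $p\in E$. If $r_k$ is small enough, the compact set
\[ E_k=\{y\in[-1,1]^d:p+r_k(v+\kappa y)\in E\} \]
has positive measure. Since $\int\mu_k(E_k-h)\,dh=|E_k|$, there is an $h_k$ with $\mu_k(E_k-h_k)>0$. The set $(Y_k+h_k)\cap E_k$ is then compact and $c_k$-robust, and has Hausdorff dimension $\beta_k$. Using these sets in Lemma \ref{glue} proves (b).
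\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}(c)]
The pattern
\[ Z_*=\left\{x:0<\diam x<1,\ |\LL(x)|\le\frac{\diam x}{\log(1/\diam x)}\right\} \]
is translation invariant and tangent to $\LL$ at every point. Suppose that $X$ avoids it. The points of $X$ that are not condensation points form a countable set, and deleting them leaves a set with no isolated points. By countable stability of Hausdorff dimension, we may thus assume that $X\subset(-1/8,1/8)^d$ and that $X$ has no isolated points.

Fix $0<\epsilon<1$. Since $\log(1/r)\le r^{-\epsilon}/\epsilon$, every tuple of distinct points of $X$ satisfies
\begin{equation}\label{margin}
|\LL(x)|\ge\epsilon(\diam x)^{1+\epsilon}.
\end{equation}
Such tuples are dense in $X^n$, so \eqref{margin} holds on all of $X^n$.

Let $U$ be the open $r$-neighborhood of $X$, where $r$ is small. Suppose that $x\in U^n$ and $|\LL(x)|=0$. Choose $x'\in X^n$ with $|x_i'-x_i|<r$ for all $i$. Then $|\LL(x')|\le Mr$, and \eqref{margin} gives $\diam x\le C_\epsilon r^{1/(1+\epsilon)}$. By Lemma \ref{converse},
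\[ |U|\lesssim_\epsilon r^{(d(1-\epsilon)-\theta)/(1+\epsilon)}. \]
Since $\epsilon$ is arbitrary, the upper Minkowski dimension of $X$ is at most $\theta$. Hence $\hausdim X\le\theta$.
\end{proof}

\section{Applications}\label{applications}

\subsection{Perturbed equations on the line}

For the coefficients below, the dimension in \cite[Theorem 1.3]{FP} can be raised to $1$.

\begin{theorem}
Let $a_1,\dots,a_n$ be nonzero real numbers with sum zero. Suppose that $n=3$, or that $n-1$ of these numbers have the same sign, or that $a_1,\dots,a_{n-1}$ are algebraically independent. For every $C>0$ there is a compact Salem set $X\subset[0,1]$ of dimension $1$ such that
\[ |a_1x_1+\dots+a_nx_n|>C(\diam x)^2\quad\text{for all nonconstant }x\in X^n. \]
\end{theorem}

\begin{proof}
Let $L(x)=\sum a_ix_i$. The first hypothesis implies the second. Under the second we may assume $a_1,\dots,a_{n-1}>0$, and Lemma \ref{specialize} applies with $\sigma$ the inclusion. Then $\theta(L)=1$ by Lemma \ref{words} and \eqref{trivial}. Under the third hypothesis, Corollary \ref{value} gives the same conclusion. Apply Theorem \ref{exact}(a) to $Z=\{x:|L(x)|\le C(\diam x)^2\}$ at $p=1/2$.
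\end{proof}

\subsection{Isosceles triangles on curves}

Subsets with no isosceles triangle are constructed in \cite{DPZ} with dimension $1/2$ on Lipschitz graphs, and in \cite{FP} with dimension $\log2/\log3$ on curves of bounded curvature. For suitable smooth curves, \cite{Denson} gives a Salem set of parameters of dimension $4/9$. In each case the optimal dimension is $1$. The linearization here is the progression equation, so Hausdorff dimensions approaching $1$ could also be obtained from the sets in \cite{FSY}.

\begin{theorem}
Let $g\colon[0,1]\to\RR^N$ be Lipschitz and nonconstant. There is a compact set $X\subset[0,1]$ such that $g(X)$ has Hausdorff dimension $1$, and no point of $g(X)$ is equidistant from two others. If $g$ is $C^1$, then $X$ can be taken to be a Salem set of dimension $1$.
\end{theorem}

\begin{proof}
The derivative $g'$ exists and is nonzero on a set of positive measure. By the theorems of Lusin and Egorov, there is a compact set $E\subset(0,1)$ of positive measure on which $g'$ is continuous and nonzero, and on which the difference quotients of $g$ converge uniformly. Let $p$ be a density point of $E$, and put $v=g'(p)$. Then
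\begin{equation}\label{secant}
g(s)-g(t)=(s-t)(v+o(1))\quad\text{as $s,t\to p$ within $E$}.
\end{equation}
In particular, $g$ is bi-Lipschitz on the part of $E$ near $p$.

Let $Z$ be the set of triples $t$ of distinct points of $E$ with $\|g(t_1)-g(t_3)\|=\|g(t_2)-g(t_3)\|$. As $t\to(p,p,p)$ within $Z$, \eqref{secant} gives
\begin{align*}
0&=\big\langle g(t_1)-g(t_2),\,g(t_1)+g(t_2)-2g(t_3)\big\rangle\\
&=(t_1-t_2)\big(\|v\|^2(t_1+t_2-2t_3)+o(\diam t)\big).
\end{align*}
So $Z$ is tangent at $p$ to $L(t)=t_1+t_2-2t_3$, and $\theta(L)=1$ as in the previous proof. Apply Theorem \ref{exact}(b) in a small neighborhood of $p$. If $g$ is $C^1$, take $E$ to be an interval centered at $p$, and apply part (a).
\end{proof}

\subsection{Triangles of a given shape on surfaces}

In the Euclidean plane, every triangle shape is avoided by a set of full dimension \cite{Falconer,Maga}. On a smooth curved surface the pattern is no longer linear, and the bound $m/(n-1)$ gives dimension $1$. Say that a triple in a metric space has \emph{shape} $\lambda\in\CC\setminus\RR$ if its mutual distances are proportional to those of $1,0,\lambda$.

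\begin{theorem}\label{surface}
Suppose that $\lambda\in\CC\setminus\RR$ is transcendental, or is algebraic with a real Galois conjugate. Then every surface with a continuous Riemannian metric has a compact subset of Hausdorff dimension $2$ in which no three distinct points have shape $\lambda$.
\end{theorem}

\begin{proof}
Choose a chart with values in $\CC$ in which the metric is Euclidean at $0$. The geodesic distance between $x$ and $y$ is then $(1+o(1))\|x-y\|$ as $x,y\to0$. Let $Z$ be the set of triples of distinct points in the chart with shape $\lambda$. For $x\in Z$, put $\zeta=(x_3-x_2)/(x_1-x_2)$. As $x\to0$, we have $\|\zeta\|\to\|\lambda\|$ and $\|\zeta-1\|\to\|\lambda-1\|$, so $\zeta$ approaches the set $\{\lambda,\overline\lambda\}$. Thus $Z$ is tangent at $0$ to $\LL=\{L_\lambda,L_{\overline\lambda}\}$, where
\[ L_\lambda(x)=\lambda x_1+(1-\lambda)x_2-x_3=(\lambda-\zeta)(x_1-x_2). \]

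Define $\sigma\colon\ZZ[\lambda]\to\RR$ by sending $\lambda$ to $1/2$ in the transcendental case, and to a real conjugate in the algebraic case. The images of the three coefficients of $L_\lambda$ are nonzero real numbers, so two of them have the same sign. After permuting the variables and changing sign if necessary, Lemma \ref{specialize} shows that $L_\lambda$ is acyclic. The number $\overline\lambda$ satisfies the same hypothesis, so $L_{\overline\lambda}$ is acyclic too. Hence $\theta(\LL)=2$ by Lemma \ref{words} and \eqref{trivial}. Apply Theorem \ref{exact}(a) in a neighborhood of $0$ on which the chart is bi-Lipschitz.
\end{proof}

Theorem \ref{surface} omits only countably many shapes, but the equilateral triangle is one of them. The three cyclic orderings of its vertices form a balanced list of zeros, so Lemma \ref{words} does not apply. We do not know the value of $\theta$ in that case.

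\end{document}
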